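\documentclass{article}
\usepackage{amsmath, amssymb, amsthm, hyperref, enumerate}
\usepackage[margin=1.25in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{question}{Question}[section]

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Nb}{N_{\mathrm{bad}}}
\newcommand{\B}{\mathcal{B}}

\title{The threshold for equidistribution of saddle connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A translation surface has on the order of $R^2$ saddle connections of length at most $R$. We show that on every surface all but $R^{1+o(1)}$ of them are individually close to equidistributed. It follows that any collection of $R^{1+\delta}$ of them equidistributes, at a polynomial rate. This strengthens a theorem of Dozier and answers one of his questions. The exponent $1$ is optimal on every surface. The factor $R^{o(1)}$ is at most a stretched exponential in $\log R$, and such a factor is needed: on a residual set of genus two surfaces made from slit tori, its maximal order is $\exp((\log R)^{2/3+o(1)})$.
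\end{abstract}

\tableofcontents

\section{Introduction}

Imagine playing every corner-to-corner shot of length at most $R$ on a rational polygonal billiard table. Dozier \cite{dozier} proved that these shots, taken together, spread evenly over the table as $R\to\infty$. A single long shot need not do so. It may, for example, stay close to one periodic trajectory for its whole length. It is natural to ask how many shots misbehave, and how small a family of shots can be while still being forced to spread evenly.

We answer both questions at the level of exponents, in the general setting of saddle connections on translation surfaces. The proof uses renormalization. A badly distributed saddle connection determines a Teichm\"uller geodesic that spends almost all of its time in the thin part of the stratum, and such geodesics can be counted quite precisely.

\subsection{Basic definitions.}
Throughout, $X$ is a translation surface of area $1$ and genus $g\ge2$ in a stratum $\mathcal H$. We write $\omega$ for its $1$-form, $\Sigma$ for the set of zeroes, and $\lambda$ for area measure. A \emph{saddle connection} $s$ is an unoriented straight segment that meets $\Sigma$ exactly in its endpoints. It has a length $|s|$, a direction $\theta_s\in\R/\pi\Z$, and a holonomy vector $\hol(s)$, defined up to sign. A family of saddle connections with disjoint interiors has at most
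$$M:=6g-6+3|\Sigma|$$
members, this being the number of edges in a triangulation.

Let $\ell(X)$ be the length of a shortest saddle connection. Then $\ell(X)^2\le4/\pi<2$ (see \cite{dozier}, Lemma 3.1). By tightening to a geodesic, one sees that a homotopically non-trivial loop has length at least $\ell(X)$, as does a path from $\Sigma$ to $\Sigma$ with non-zero holonomy.

Let $\mu_s$ be normalized length measure on a segment $s$. For a finite set $S$ of saddle connections, let $\mu_S$ be the average of the $\mu_s$, $s\in S$. The \emph{discrepancy} of a probability measure $\mu$ on $X$ is
$$\disc(\mu)=\sup\left\{\left|\int f\,d\mu-\int f\,d\lambda\right| : f \text{ is $1$-Lipschitz}\right\}.$$
It tends to $0$ exactly when $\mu\to\lambda$ weakly. We will study
$$\Nb(X,R,\epsilon)=\#\{s: |s|\le R,\ \disc(\mu_s)>\epsilon\}.$$

The constants $c,C>0$, and those implied by $\lesssim$, $\asymp$ and $O(\cdot)$, depend only on $\mathcal H$ unless we say otherwise. Constants $c_X,C_X$ may also depend on $X$.

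\subsection{Main results.}

\begin{thm}\label{thm:main}
Let $\kappa=1/(4M+3)$. For every $X\in\mathcal H$, all $R\ge R_0(X)$, and all $\epsilon$ with $1/R\le\epsilon\le1/\log R$,
$$\Nb(X,R,\epsilon)\le R\exp\left(C(\log R)^{1-\kappa}(\log 1/\epsilon)^{\kappa}\right).$$
In particular $\Nb(X,R,\epsilon)\le R^{1+o(1)}$ for each fixed $\epsilon>0$.
\end{thm}

\begin{thm}\label{thm:subset}
For each $\delta>0$ there is $a=a(\mathcal H,\delta)>0$ with the following property. If $X\in\mathcal H$, $R\ge R_0(X,\delta)$, and $S$ is any set of at least $R^{1+\delta}$ saddle connections of length at most $R$, then
$$\disc(\mu_S)\le R^{-a}.$$
\end{thm}

By Masur's quadratic lower bound \cite{masur1988}, we may take $S$ to be the set of all saddle connections of length at most $R$. So the convergence in Dozier's main theorem has a polynomial rate on every surface, with an exponent depending only on the stratum. Dozier also asked whether every family with $R^{2+o(1)}$ members of length at most $R$ equidistributes (\cite{dozier}, Question 6.3). Theorem \ref{thm:subset} says that it does, and that $2$ can be replaced by any exponent larger than $1$. On no surface can one go further.

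\begin{thm}\label{thm:linear}
For every $X$ there is $\epsilon>0$ such that, for all large $R$, there is a set $S$ of at least $c_XR$ saddle connections of length at most $R$ with $\disc(\mu_s)>\epsilon$ for all $s\in S$, and with $\disc(\mu_S)>\epsilon$.
\end{thm}

One might now guess that $\Nb$ grows linearly, at least up to a power of $\log R$. This is false. For $0<\alpha<1$, slit two copies of $\R^2/\Z^2$ along the segment from $(0,0)$ to $(\alpha,0)$, glue them crosswise, and rescale to area $1$. Call the result $X_\alpha\in\mathcal H(1,1)$.

\begin{thm}\label{thm:slit}
\begin{enumerate}[(i)]
\item For a dense $G_\delta$ set of $\alpha$ there is $\epsilon>0$ such that, for arbitrarily large $R$, there is a set $S$ of at least
$$R\exp\left(c(\log R)^{2/3}\right)$$
saddle connections on $X_\alpha$ of length at most $R$ with $\disc(\mu_s)>\epsilon$ for all $s\in S$, and with $\disc(\mu_S)>\epsilon$.
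\item For every $\alpha$ and all large $R$,
$$\Nb(X_\alpha,R,1/\log R)\le R\exp\left(C_\alpha(\log R)^{2/3}(\log\log R)^{1/3}\right).$$
\end{enumerate}
\end{thm}

Thus the stretched exponential in Theorem \ref{thm:main} cannot be avoided, and for the surfaces in (i) its exact exponent is $2/3$. We do not determine this secondary exponent for a general surface, and we do not expect our value of $\kappa$ to be optimal.

\subsection{Discrepancy and thin geodesics.}
Let $g_t=\operatorname{diag}(e^{-t},e^t)$ and let $r_\theta$ be rotation by $\theta$, so that $g_tr_{-\theta}$ contracts the direction $\theta$. Put
$$\ell_\theta(t)=\ell(g_tr_{-\theta}X),\qquad J(\theta,T)=\int_0^T\ell_\theta(t)^2\,dt,\qquad J(s)=J(\theta_s,\max(0,\log|s|)).$$
Note that $\log\ell_\theta(t)$ is $1$-Lipschitz in $t$. Theorems \ref{thm:main} and \ref{thm:subset} come from the next two propositions.

\begin{prop}[Discrepancy bound]\label{prop:disc}
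Let $s$ be a straight segment on $X$ with no zero in its interior, of direction $\theta$ and length $e^T$, where $T\ge1$. Then
$$\disc(\mu_s)\le C_X\,T^{3/2}e^{-cJ(\theta,T)}.$$
\end{prop}

\begin{prop}[Counting bound]\label{prop:count}
For all $R\ge R_0(X)$, $K\ge1$ and $0<\eta\le1$,
$$\#\{s:|s|\le R,\ J(s)\le K\}\le(\log R)^{2M+2}R^{1+\eta}\exp\left(C\eta^{-4M-2}K\right).$$
\end{prop}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:subset} (assuming Propositions \ref{prop:disc} and \ref{prop:count})]
Let $R$ be large and $1/R\le\epsilon\le1/\log R$. By Proposition \ref{prop:disc}, every $s$ counted by $\Nb(X,R,\epsilon)$ has $J(s)\le K$, where $K=C\log(1/\epsilon)$. Apply Proposition \ref{prop:count} with $\eta=(\log(1/\epsilon)/\log R)^\kappa$. Both $\eta\log R$ and $\eta^{-4M-2}\log(1/\epsilon)$ are equal to $(\log R)^{1-\kappa}(\log1/\epsilon)^\kappa$. This proves Theorem \ref{thm:main}.

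Given $\delta$, choose $0<a<\min(\delta,1)/2$ with $C(2a)^\kappa\le\delta/2$, where $C$ is the constant of Theorem \ref{thm:main}. Then $\Nb(X,R,R^{-2a})\le R^{1+\delta/2}$ for large $R$, and so
$$\disc(\mu_S)\le R^{-2a}+\operatorname{diam}(X)R^{-\delta/2}\le R^{-a}.\qedhere$$
\end{proof}

\begin{rmk}
Theorems \ref{thm:main} and \ref{thm:subset} also hold for cylinders of circumference at most $R$, each carrying either its normalized area or the length measure on one of its closed geodesics. Indeed, if this measure has discrepancy more than $\epsilon$, then Proposition \ref{prop:disc} gives $J(s)\lesssim\log(1/\epsilon)$ for each saddle connection $s$ in the boundary of the cylinder. A saddle connection bounds at most two cylinders.
\end{rmk}

\subsection{Previous work.}
Dozier proved that the full set of saddle connections equidistributes, and that so does any subset of quadratic growth (\cite{dozier}, Theorems 1.1 and 1.2). In our notation this amounts to $\Nb(X,R,\epsilon)=o(R^2)$. His argument, which rests on \cite{kms}, gives no rate. Athreya-Hubert-Troubetzkoy \cite{aht} used it to control exceptional saddle connections in their work on billiard complexity. We know of no earlier bound for $\Nb$ on general surfaces better than $o(R^2)$. A related count is due to Aulicino-Masur-Pan-Su \cite{amps}. In a hyperelliptic component of dimension $d$, they show that $O(R(\log R)^{d-2})$ saddle connections avoid a given saddle connection invariant under the involution, and that this is sharp for almost every surface. Theorem \ref{thm:slit} shows that failing to equidistribute can be far more common than this.

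Proposition \ref{prop:disc} is a finite-time form of Trevi\~no's theorem \cite{trevino} that divergence of the integral of the squared systole implies unique ergodicity. The mechanism, monotonicity of a Hodge-theoretic norm along the geodesic, is due to Forni \cite{forni} and Trevi\~no. Athreya-Forni \cite{af} used it to get polynomial equidistribution in almost every direction.

The exponent $1$ is the counting analog of Masur's bound of $1/2$ for the Hausdorff dimension of the non-ergodic directions \cite{masur1992}, which was extended to directions that diverge on average in \cite{aaekmu}. Our proof of Proposition \ref{prop:count} uses the complexes and isolated saddle connections of \cite{kms}, \cite{masur1990}, \cite{masur1992} and \cite{em}, but replaces integral inequalities by a direct count. The surfaces $X_\alpha$ go back to Veech \cite{veech}. The method of twisting slits used for Theorem \ref{thm:slit}(i) is that of Cheung \cite{cheung} and Cheung-Hubert-Masur \cite{chm}, who used it to build non-ergodic directions.

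\subsection{Outline.}
\begin{itemize}
\item Section \ref{sec:disc} proves Proposition \ref{prop:disc} by means of a differential inequality.
\item Section \ref{sec:count} proves Proposition \ref{prop:count}. It is independent of Section \ref{sec:disc}.
\item Section \ref{sec:lower} constructs badly distributed saddle connections, proving Theorems \ref{thm:linear} and \ref{thm:slit}(i).
\item Section \ref{sec:slit-upper} proves Theorem \ref{thm:slit}(ii) using continued fractions.
\item Section \ref{sec:open} lists some questions that remain.
\end{itemize}

\section{Proof of Proposition \ref{prop:disc} (Discrepancy bound)}\label{sec:disc}

\paragraph{Idea of proof.} A function has small averages along long horizontal segments if it is close to a horizontal derivative. We measure this closeness by an energy $Q(t)$ adapted to the renormalized surface, and show that $Q$ decays at rate comparable to $\ell_\theta(t)^2$. We then pass from $L^2$ to a single segment by thickening the segment at a time when the surface is not too thin.

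\subsection{Two inequalities}
In this subsection $Y\in\mathcal H$ and $\ell=\ell(Y)$. Throughout the section $\|\cdot\|$ is the $L^2$ norm.

\begin{lemma}\label{lemma:poincare}
If $u\in H^1(Y)$ has mean zero, then $\|u\|\lesssim\ell^{-1}\|du\|$.
\end{lemma}

\begin{proof}
By Cheeger's inequality it suffices to show that $|\partial\Omega|\ge\ell\area(\Omega)$ for every smooth domain $\Omega$ of area at most $1/2$. This is clear if $|\partial\Omega|\ge\ell$. Otherwise each boundary curve bounds a disk. By the isoperimetric inequality in non-positive curvature, these disks have total area at most $|\partial\Omega|^2/4\pi<1/2$. The complement of their union is connected, misses $\partial\Omega$, and is too large to lie in $\Omega$. So the disks cover $\Omega$, and $\area(\Omega)\le|\partial\Omega|\ell/4\pi\le|\partial\Omega|/\ell$.
\end{proof}

\begin{lemma}\label{lemma:mero}
Let $m=\varphi/\omega$, where $\varphi$ is a holomorphic $1$-form on $Y$. If $m$ has mean zero, then $\|m\|\lesssim\ell^{-1}\|\im m\|$.
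\end{lemma}

\begin{proof}
Put $A=\|\im m\|$. A point $z$ at distance $D>0$ from $\Sigma$ is the center of an immersed Euclidean disk of radius $D$. Consider the preimages of a point of $Y$ in the concentric disk of radius $D/4$. They are $\ell$-separated, since the segment between two of them maps to a closed geodesic. They are also collinear, since otherwise three of them would span a parallelogram giving an immersion of a flat torus into $Y-\Sigma$. So there are $O(1+D/\ell)$ of them. The interior gradient estimate for the harmonic function $\im m$ now gives
$$|m'(z)|\lesssim AD^{-2}(1+D/\ell)^{1/2}\lesssim A\ell^{-1/2}D^{-3/2}\qquad\text{when }D\ge\ell/4.$$

Integrate this along a shortest path from $z$ towards $\Sigma$, stopping at distance $\ell/4$, and then around the circle of radius $\ell/4$ about the nearest zero. We find that $m$ oscillates by $O(A/\ell)$ on the part of each closed Voronoi cell where $D\ge\ell/4$. There are $|\Sigma|$ cells, and adjacent cells meet at points with $D\ge\ell/2$. Hence there is a constant $m_0$ with $|m-m_0|\lesssim A/\ell$ wherever $D\ge\ell/4$.

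Near a zero write $\omega=d(\zeta^k)$, so that $D=|\zeta|^k$. The function $\zeta^{k-1}(m-m_0)$ is holomorphic. By the maximum principle, $|m-m_0|\lesssim(A/\ell)(\ell/D)^{1-1/k}$ for $D\le\ell/4$, and the square of this bound has integral $O(A^2)$ over that region. Therefore $\|m\|\le\|m-m_0\|\lesssim A/\ell$.
\end{proof}

\subsection{Decay of the energy}
Rotate so that $\theta$ is horizontal, and write $\ell(t)=\ell_\theta(t)$ and $J(t)=J(\theta,t)$. Fix a $1$-Lipschitz function $f$ of mean zero, so that $|f|\le\operatorname{diam}(X)$. Define
$$Q(t)=\inf_{u\in H^1(X)}\int_X\left((f-u_x)^2+e^{-4t}u_y^2\right)d\lambda .$$

\begin{lemma}\label{lemma:energy}
For all $t\ge0$ we have $Q(t)\le C_Xe^{-cJ(t)}$. The infimum is attained by a function $u$ with $\|u\|\le C_Xe^t/\ell(t)$.
\end{lemma}

\begin{proof}
Identify $X$ with $g_tX$, whose flat coordinates are $x_t=e^{-t}x$ and $y_t=e^ty$. If $U=e^{-t}u$, then
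$$f\,dx_t-dU=(f-u_x)\,dx_t-e^{-2t}u_y\,dy_t.$$
So $Q(t)$ is the squared distance on $g_tX$ from $f\,dx_t$ to the exact forms. Take the Hodge decomposition on $g_tX$,
$$f\,dx_t=dU+h+*dV,$$
with $h$ harmonic and $U,V$ of mean zero. Then $u=e^tU$ is a minimizer, and $Q(t)=\|h\|^2+\|dV\|^2$. Since $\|dU\|\le\|f\|$, Lemma \ref{lemma:poincare} gives the bound on $\|u\|$.

Let $q=-e^{-2t}u_y$, which is the $dy_t$ component of $h+*dV$. For $\tau>0$ we have $Q(t+\tau)\ge e^{-4\tau}Q(t)$. Using $u$ as a competitor at time $t+\tau$ gives $Q(t+\tau)\le Q(t)-(1-e^{-4\tau})\|q\|^2$. Hence $Q$ is locally Lipschitz, and
\begin{equation}\label{eq:derivative}
Q'(t)\le-4\|q\|^2\quad\text{almost everywhere.}
\end{equation}

We next bound $\|q\|$ from below. By Stokes' theorem and Lemma \ref{lemma:poincare},
$$\|dV\|^2=\left|\int V\,df\wedge dx_t\right|\le e^{-t}\|V\|\lesssim\frac{e^{-t}}{\ell(t)}\|dV\|,$$
so $\|dV\|\lesssim e^{-t}/\ell(t)$. Write $h=\operatorname{Re}(m\,\omega_t)$, where $\omega_t=dx_t+i\,dy_t$ and $m\,\omega_t$ is holomorphic. The form $f\,dx_t$ is orthogonal to the harmonic forms $dx_t$ and $dy_t$, hence so is $h$. This says that $m$ has mean zero. By Lemma \ref{lemma:mero},
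$$\ell(t)\|h\|\lesssim\|\im m\|\le\|q\|+\|dV\|.$$
Therefore $\ell(t)^2Q(t)\lesssim\|q\|^2+e^{-2t}\ell(t)^{-2}$. When $\ell(t)^2\ge e^{-t}$, this and \eqref{eq:derivative} give
$$Q'(t)\le-c\,\ell(t)^2Q(t)+C_Xe^{-t}.$$
When $\ell(t)^2<e^{-t}$ the same inequality holds, simply because $Q'\le0$ and $Q\le\|f\|^2$. We may take $c\le1/4$, so that $cJ(t)\le t/2$. Then $(e^{cJ}Q)'\le C_Xe^{-t/2}$, and integrating completes the proof.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Proposition \ref{prop:disc}]
We may assume $J(T)>2$. Let $\rho=T^{-1/2}$ and $G=\{t\in[0,T]:\ell(t)\ge\rho\}$. Then $\int_G\ell^2\ge J(T)-1$. Let $t_1\in G$ be the first time at which half of this integral has accumulated, and let $t_2=\max G$. Since $\ell^2<2$,
\begin{equation}\label{eq:times}
J(t_1)\ge\frac{J(T)-1}{2},\qquad t_2-t_1\ge\frac{J(T)-1}{4}.
\end{equation}

On $g_{t_2}X$ the segment $s$ has length at least $1$. Cut it into open pieces of equal length $a\in[\rho/20,\rho/10]$, and consider one piece. If pushing it up by $a$ and pushing it down by $a$ both met $\Sigma$, we would get a path from $\Sigma$ to $\Sigma$ with non-zero holonomy and length at most $3a<\ell(t_2)$. So the piece is a side of an open square $P$ containing no zero. This square is embedded, because there is no closed geodesic of length at most $\sqrt2a$.

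On $X$, the set $P$ is a rectangle of length $ae^{t_2}$ and height $ae^{-t_2}$. The averages of $f$ over the piece and over $P$ thus differ by at most $e^{-t_2}$. Let $\gamma=\frac12e^{-(t_2-t_1)/2}$. Choose a function $\chi$ of the horizontal coordinate on $P$, with values in $[0,1]$, that vanishes at both ends, equals $1$ outside a proportion $2\gamma$ of $P$, and has $|\chi'|\le1/(\gamma ae^{t_2})$. Let $u$ be the minimizer at time $t_1$. Writing $f=(1-\chi)f+\chi(f-u_x)+\chi u_x$ and integrating the last term by parts,
$$\frac1{a^2}\left|\int_Pf\,d\lambda\right|\le2\gamma\sup|f|+\frac{Q(t_1)^{1/2}}a+\frac{\|u\|}{\gamma a^2e^{t_2}}.$$
By Lemma \ref{lemma:energy} and \eqref{eq:times}, both the right side and $e^{-t_2}$ are at most $C_X\rho^{-3}e^{-cJ(T)}$. Now average over the pieces.
\end{proof}

\section{Proof of Proposition \ref{prop:count} (Counting bound)}\label{sec:count}

\paragraph{Idea of proof.} We follow the geodesic backwards in time. Starting from a short saddle connection, we grow a complex around it, and record a longest boundary edge whenever that edge is isolated. At most $M$ edges are recorded. Each is determined by the next up to a number of choices comparable to the ratio of their lengths, so the count telescopes. When the complex can grow no further, we start again from the shortest saddle connection at that time. Each restart gains a factor equal to the length of that saddle connection, and these gains pay for the choice of scales.

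\subsection{Systems of saddle connections}

\begin{defn}
A \emph{system} is a non-empty set $E$ of saddle connections with disjoint interiors. Its \emph{faces} are the components of the complement of $\Sigma\cup\bigcup E$. We write $\partial E$ for the set of edges of $E$ that border a face which is not a Euclidean triangle with vertices in $\Sigma$ and sides in $E$.
\end{defn}

If the triangular faces have total area less than $1$, then $\partial E$ is non-empty. The next lemma is a version of \cite{em}, Proposition 6.2. We include a proof.

\begin{lemma}\label{lemma:enlarge}
On a translation surface of any area, let $F$ be a non-triangular face of a system, all of whose sides have length at most $b$. If a saddle connection $\gamma$ meets $F$, then there is a saddle connection of length at most $|\gamma|+2b$ whose interior lies in $F$.
\end{lemma}

\begin{proof}
Let $\hat F$ be the completion of $F$ in its path metric. We call the points of $\hat F$ over $\Sigma$ vertices.

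Suppose $\hat F$ has a corner $p$ of angle less than $\pi$, with sides $pp_1$ and $pp_2$. Develop the triangle with vertices $p$, $p+r(p_1-p)$, $p+r(p_2-p)$ into $\hat F$, and increase $r$ until either $r=1$ or the interior of the moving side meets a vertex. The moving side cannot touch a boundary edge earlier, since it would have to run along that edge as far as a vertex. If its interior meets a vertex $p_3$, use $pp_3$. Otherwise use $p_1p_2$, which is not a boundary edge because $F$ is not a triangle.

Suppose instead that all corners have angle at least $\pi$. The universal cover of $\hat F$ is CAT(0), and each of its boundary components is a geodesic line, hence convex. Lift the closure $\gamma'$ of a component of $\gamma\cap F$. Slide each endpoint that is not a vertex along its boundary edge to a vertex. The geodesic between the two resulting vertices has length at most $|\gamma|+2b$, and is a union of saddle connections. If none of these had its interior in $F$, then the endpoints of $\gamma'$ would coincide or lie on one boundary line. Both are impossible, since $\gamma'$ is a geodesic passing through the interior.
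\end{proof}

For a direction $\theta$, let $|\sigma|_\theta=|\sigma|\,|\sin(\theta_\sigma-\theta)|$, and let $\B_\theta(L,w)$ be the set of saddle connections with $|\sigma|\le L$ and $|\sigma|_\theta\le w$.

\begin{defn}
A saddle connection $\sigma\in\B_\theta(L,w)$ is \emph{$(\theta,L,w)$-isolated} if no element of $\B_\theta(2L,2w)$ crosses its interior.
\end{defn}

\begin{lemma}\label{lemma:isolated}
The number of saddle connections that are $(\theta,L,w)$-isolated for some $\theta$ in a given arc of length $\phi$ is $O(1+\phi L/w)$.
\end{lemma}

\begin{proof}
If $|\theta-\theta'|\le w/L$, then $\B_{\theta'}(L,w)\subset\B_\theta(L,2w)$. So the saddle connections coming from an arc of length $w/L$ do not cross each other, and there are at most $M$ of them.
\end{proof}

\subsection{Growing a system}
For a system $E$, let $\sigma(E)$ be a longest edge of $\partial E$, and let $L=L(E)$ be the power of $2$ with $L/2<|\sigma(E)|\le L$. (Powers of $2$ may have negative exponent.) Put $c_0=1/(100M)$.

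Suppose we are given a direction $\theta$, a saddle connection $\sigma_0$ with $L(\{\sigma_0\})=L_0$, and a power $w_0$ of $2$, such that
\begin{equation}\label{eq:start}
|\sigma_0|_\theta\le w_0,\qquad L_0w_0<64^{-M}c_0 .
\end{equation}
Starting from $(E,w)=(\{\sigma_0\},w_0)$, repeat the following for as long as $Lw<c_0$.
\begin{itemize}
\item \emph{Widening.} If $\sigma(E)$ is $(\theta,L,w)$-isolated, replace $w$ by $2w$.
\item \emph{Enlarging.} Otherwise, add to $E$ an element of $\B_\theta(6L,6w)$ whose interior lies in a non-triangular face, and replace $w$ by $8w$.
\end{itemize}

We check that this makes sense. The inclusion $\partial E\subset\B_\theta(L,w)$ is preserved by both steps. If $\sigma(E)$ is not isolated, then some element of $\B_\theta(2L,2w)$ crosses it, and so meets a non-triangular face. Lemma \ref{lemma:enlarge}, applied in the flat metric with norm $(|v|^2/L^2+|v|_\theta^2/w^2)^{1/2}$, provides a new edge of norm at most $4\sqrt2<6$. Adding it creates at most two triangles, each of area at most $36Lw<36c_0$. There are fewer than $M$ enlargements, so the triangles have total area less than $1$, and $\partial E$ stays non-empty. The process ends, since $L\ge\ell(X)$ and $w$ at least doubles at each step.

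An enlargement multiplies $L$ by at most $8$, and $Lw$ by at most $64$. By \eqref{eq:start} there is therefore at least one widening. The widenings form $m$ maximal runs of consecutive steps, where $1\le m\le M$. Let $(\sigma_j,L_j,w_j)$ be the value of $(\sigma(E),L,w)$ at the beginning of the last step of the $j$th run. Let $L_{m+1}=2^k$ be the final value of $L$.

For $n\ge0$, partition $\R/\pi\Z$ into $4^n$ equal half-open arcs, with the partitions nested as $n$ varies. We call these the \emph{arcs of level $n$}. For $n<0$, the only arc of level $n$ is the whole circle.

\begin{lemma}\label{lemma:chain}
The output has the following properties.
\begin{enumerate}[(i)]
\item $L_{j+1}\lesssim L_j$ for $0\le j\le m$. Also $w_0\le w_1\le\dots\le w_m\asymp2^{-k}$ and $2^k\ge\ell(X)$.
\item For $1\le j\le m$, the edge $\sigma_j$ is $(\theta,L_j,w_j)$-isolated, $|\sigma_j|\asymp L_j$, and $|\sigma_j|_\theta\lesssim w_{j-1}$.
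\item For $1\le j\le m$, either $c_0/2\le L_jw_j<c_0$, or some saddle connection $\gamma$ has $|\gamma|\le2L_j$ and $2w_j<|\gamma|_\theta\le4w_j$.
\item Given $m$, $k$, the numbers $L_j,w_j$ $(1\le j\le m)$, and the arc of level $k$ containing $\theta$, there are $O(L_1/2^k)$ possibilities for $\sigma_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fewer than $M$ enlargements occur before the first run, between two runs, or after the last run. At the end we have $c_0\le Lw\le64c_0$. These facts give (i) and (ii). Just after the $j$th run, either the process stops or $\sigma_j$ is not $(\theta,L_j,2w_j)$-isolated. This gives (iii).

For (iv), Lemma \ref{lemma:isolated} and (i) bound the number of possibilities for $\sigma_m$ by a constant times $1+4^{-k}L_m/w_m\lesssim L_m/2^k$. Once $\sigma_{j+1}$ is known, (ii) confines $\theta$ to an arc of length $O(w_j/L_{j+1})$. Lemma \ref{lemma:isolated} then leaves $O(1+L_j/L_{j+1})=O(L_j/L_{j+1})$ possibilities for $\sigma_j$. The product of these bounds telescopes.
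\end{proof}

\subsection{Counting thin arcs}
For an arc $I$ of level $n\ge1$ with midpoint $\theta_I$, put
$$\rho(I)=\ell_{\theta_I}(n\log2),\qquad\Phi(I)=\sum_{j=1}^n\rho(I_j)^2,$$
where $I_j$ is the arc of level $j$ containing $I$. For arcs of level at most $0$, put $\Phi=0$. The matrices $g_tr_\phi g_{-t}$ are bounded when $t\ge0$ and $|\phi|\lesssim e^{-2t}$. Hence
\begin{equation}\label{eq:Phi}
\Phi(I)\lesssim J(\theta,n\log2)\qquad\text{for all }\theta\in I.
\end{equation}
Let $n_0=\min(0,\lfloor\log_2\ell(X)\rfloor)$.

\begin{lemma}\label{lemma:parent}
To each arc $I$ of level $n\ge1$ one can assign an arc $I'\supset I$ of some level $k\in[n_0,n-1]$, its \emph{parent}, so that the following holds. For any $I'$ of level $k$, any $n>k$, and any $r>0$, the number of arcs $I$ of level $n$ with parent $I'$ and $\rho(I)\le r$ is $O\left(r(n-k)^{2M}2^{n-k}\right)$.
\end{lemma}

\begin{proof}
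Let $\rho_0$ be a small constant. If $\rho(I)\ge\rho_0$, take the parent to have level $n-1$. Each $I'$ receives at most $4$ arcs in this way, and they are counted only if $r\ge\rho_0$.

If $\rho(I)<\rho_0$, let $\theta=\theta_I$, and let $\sigma_0$ be a saddle connection that becomes shortest on $g_{n\log2}r_{-\theta}X$. Then $|\sigma_0|\le\rho(I)2^n$ and $|\sigma_0|_\theta\le\rho(I)2^{-n}$. Let $w_0$ be the least power of $2$ that is at least $\rho(I)2^{-n}$. For $\rho_0$ small, \eqref{eq:start} holds and we can run the process. Its output satisfies $2^k\lesssim\rho(I)2^n$, so $k<n$ if $\rho_0$ is small enough. We take the parent to have this level $k$.

By Lemma \ref{lemma:chain}(i), and because $\rho(I)\gtrsim2^{k-n}$,
$$2^k\lesssim L_j\lesssim2^n,\qquad2^{k-2n}\lesssim w_j\lesssim2^{-k}.$$
So there are $O((n-k)^{2M})$ choices for $m$ and the $L_j,w_j$. For each choice there are $O(L_1/2^k)$ possibilities for $\sigma_1$. If $\rho(I)\le r$, then by Lemma \ref{lemma:chain}(ii) the midpoint $\theta_I$ lies within $O(r2^{-n}/L_1)$ of the direction of $\sigma_1$. Since $L_1\lesssim r2^n$, this leaves $O(r2^n/L_1)$ arcs $I$. Multiply the three bounds.
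\end{proof}

\begin{lemma}\label{lemma:arcs}
For $0<\eta\le1$, $K\ge0$ and $n\ge n_0$, the number of arcs of level $n$ with $\Phi(I)\le K$ is at most $2^{(1+\eta)(n-n_0)}\exp(C\eta^{-4M-2}K)$.
\end{lemma}

\begin{proof}
For $\beta>0$ let $Z_n=\sum_Ie^{-\beta\Phi(I)}$, the sum being over arcs of level $n$. Then $Z_n=1$ for $n\le0$. If $I'$ is the parent of $I$, then $\Phi(I)\ge\Phi(I')+\rho(I)^2$. Write $e^{-\beta\rho^2}=\int_\rho^\infty2\beta re^{-\beta r^2}dr$ and apply Lemma \ref{lemma:parent}. For $n\ge1$ this gives
$$Z_n\lesssim\beta^{-1/2}\sum_{k=n_0}^{n-1}(n-k)^{2M}2^{n-k}Z_k .$$
We have $\sum_{j\ge1}j^{2M}2^{-\eta j}\lesssim\eta^{-2M-1}$. So if $\beta=C\eta^{-4M-2}$ with $C$ large, then induction gives $Z_n\le2^{(1+\eta)(n-n_0)}$. The number of arcs in question is at most $e^{\beta K}Z_n$.
\end{proof}

\subsection{Completing the proof}
To pass from arcs to saddle connections we run the process once more, now with a tiny $w_0$. The next lemma limits the number of widths that can then occur.

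\begin{lemma}\label{lemma:scales}
For $R\ge R_0(X)$, the non-zero numbers $|\hol(\sigma)\times\hol(\sigma')|$ with $|\sigma|,|\sigma'|\le R$ meet only $O(\log R)$ intervals of the form $[2^j,2^{j+1})$.
\end{lemma}

\begin{proof}
In a fixed basis of $H_1(X,\Sigma;\Z)$, the class of $\sigma$ has coordinates at most $C_XR$ in absolute value. So our numbers have the form $|\psi(\mathbf n)|$, where $\psi$ is a fixed linear form on $\R^d$, $d=(2g+|\Sigma|-1)^2$, and $\mathbf n\in\Z^d$ has entries bounded by $H=C_XR^2$. Let $\Lambda=d\cdot d!\,H^d$. By Cramer's rule, if one such vector $\mathbf n$ lies in the span of others, then $|\psi(\mathbf n)|$ is at most $\Lambda$ times the largest of their values. Hence vectors whose values are non-zero and decrease by factors larger than $\Lambda$ are linearly independent. It follows that the non-zero values are covered by $d$ intervals of the form $[x/\Lambda,x]$.
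\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:count}]
Let $|s|\le R$ and $J(s)\le K$. Run the process with $\theta=\theta_s$ and $\sigma_0=s$. Take $w_0$ so small that \eqref{eq:start} holds and every element of $\B_\theta(2L_0,2w_0)$ is parallel to $s$. The first step is then a widening, so $\sigma_1=s$. Attach $s$ to the arc $I$ of level $k$ containing $\theta_s$. We have $k\ge n_0$ and $2^k\lesssim|s|$, so $\Phi(I)\lesssim K$ by \eqref{eq:Phi}.

Each $L_j$ lies between $\ell(X)$ and $CR$, so has $O(\log R)$ possible values. By Lemma \ref{lemma:chain}(iii), either $w_j$ is determined by $L_j$, or $w_j\asymp|\hol(s)\times\hol(\gamma)|/L_1$ for some $\gamma$ with $|\gamma|\lesssim R$. By Lemma \ref{lemma:scales}, each $w_j$ has $O(\log R)$ possible values once the $L_j$ are known. Lemma \ref{lemma:chain}(iv) now shows that $O((\log R)^{2M}R2^{-k})$ saddle connections are attached to a given arc of level $k$.

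Multiply by the bound of Lemma \ref{lemma:arcs} and sum over $n_0\le k\le\log_2(CR)$. The result is at most $C_X(\log R)^{2M+1}R^{1+\eta}\exp(C\eta^{-4M-2}K)$, and $C_X\le\log R$ for large $R$.
\end{proof}

\section{Proofs of Theorems \ref{thm:linear} and \ref{thm:slit}(i) (Lower bounds)}\label{sec:lower}

\subsection{Twisting in a cylinder}
Dozier observed that twisting in a cylinder produces badly distributed saddle connections (\cite{dozier}, Remark 1.1). We only need to find a suitable cylinder.

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Every $X$ contains a cylinder \cite{masur1988}. Suppose its closure is all of $X$. Since $g\ge2$, its top consists of at least two saddle connections, and each of these also appears on its bottom. The parallelogram spanned by the two copies of one of them closes up to a cylinder of area less than $1$. So in any case there is a cylinder whose closure $Z$ is a proper subset of $X$.

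Join a zero on one boundary of this cylinder to a zero on the other, with all possible numbers of twists. This gives at least $c_XR$ saddle connections of length at most $R$ inside $Z$. The $1$-Lipschitz function $\operatorname{dist}(\cdot,Z)$ vanishes on all of them and has positive integral.
\end{proof}

\subsection{Chains of slits}
From now on we do not rescale $X_\alpha$, which affects only constants. Thus $X_\alpha$ is a double cover of $\mathbb T=\R^2/\Z^2$, branched over $0$ and $z=(\alpha,0)$. We write $h(v)$ for the second coordinate of $v$, and $(x,y)\times(x',y')=xy'-yx'$. Let $w_0=(\alpha,2)$.

\begin{defn}
Let $N\ge2$ and $\delta=1/(10N)$. An \emph{$N$-chain} for $\alpha$ is a sequence $v_1,w_1,v_2,\dots,w_{N-1},v_N$ in which the $v_j\in\Z^2$ are primitive, $w_j=w_{j-1}+2k_jv_j$ for integers $k_j\ge1$, and
$$h(v_j)>h(w_{j-1}),\qquad0<w_{j-1}\times v_j<\delta\qquad(1\le j\le N).$$
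\end{defn}

\begin{lemma}\label{lemma:chains-bad}
An $N$-chain is determined by $v_N$, and $|v_N|\le2h(v_N)$. Moreover there is a Lipschitz function $f$ on $X_\alpha$, depending only on $\alpha$, with the following property. If $|v_N|$ is large enough in terms of $\alpha$, then some saddle connection $s$ with holonomy $v_N$ has $\int f\,d\mu_s\ge\int f\,d\lambda+1/4$.
\end{lemma}

\begin{proof}
The vector $w_{j-1}$ is the only $w\in w_0+2\Z^2$ with $|w\times v_j|<\delta$ and $0<h(w)<h(v_j)$, since two such vectors differ by a multiple of $2v_j$. Likewise $v_j$ is the only primitive $v$ with $|w_j\times v|<\delta$ and $0<h(v)<h(w_j)$, since two such vectors have cross product less than $2\delta$ in absolute value. So $v_N$ determines the chain. The ratio of first to second coordinate is $\alpha/2$ for $w_0$, and changes by less than $\delta$ from $w_{j-1}$ to $v_j$ or to $w_j$. This gives $|v_N|\le2h(v_N)$.

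Put $\delta_j=w_{j-1}\times v_j$. The map $x\mapsto x\times v_j$ from $\mathbb T$ to $\R/\Z$ sends the branch points to $0$ and $\delta_j$. Let $B_j$ be the preimage of $(\delta_j,1)$, an open cylinder of area $1-\delta_j$. The segments from $0$ with holonomies $w_{j-1}$ and $w_j$ map injectively onto $[0,\delta_j]$. So they are embedded slits joining the branch points, and they miss $B_j$. Each slit $w_j$ is homologous mod $2$ to the original one. The cover therefore splits into two sheets over the complement of $w_j$.

Fix a sheet $W$ for $w_0$, and let $\tilde B_1$ be the lift of $B_1$ in $W$. Inductively, let $\tilde B_{j+1}$ be the lift of $B_{j+1}$ lying in the same sheet for $w_j$ as $\tilde B_j$. These two lifts agree over $B_j\cap B_{j+1}$, so $\area(\tilde B_{j+1}-\tilde B_j)\le\delta_j$. Hence $\area(\tilde B_N-W)<1/10$, while $\area(\tilde B_N)>9/10$.

Choose a Lipschitz function $f$ with values in $[0,1]$ that is within $1/100$ of the indicator function of $W$ in $L^1$. Its average over $X_\alpha$ is at most $0.51$, and its average over $\tilde B_N$ is at least $0.87$. The cylinder $\tilde B_N$ has width at most $1/|v_N|$, and each of its boundary components is a saddle connection $s$ with holonomy $v_N$. So $\int f\,d\mu_s\ge0.8$ when $|v_N|$ is large.
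\end{proof}

\begin{lemma}\label{lemma:many-chains}
There is an absolute constant $c_1>0$ with the following property. Let $U\subset(0,1)$ be an open interval, let $n$ be large in terms of $U$, and let $N=\lfloor c_1n^{2/3}\rfloor$. Then every $\alpha$ in some non-empty open subset of $U$ has at least $2^ne^N$ different $N$-chains with $2^n<h(v_N)\le2^{n+1}$.
\end{lemma}

\begin{proof}
We build a tree. A node consists of integer data $v_1,k_1,\dots,k_{j-1},v_j$. Write $w=w_{j-1}$, $v=v_j$ and $q=h(v)$. The heights do not depend on $\alpha$, and $w\times v$ is an affine function of $\alpha$ with slope $q$. To the node we attach the interval
$$I=\{\alpha:\delta/2<w\times v<\delta\},$$
of length $\delta/2q$, and the \emph{mass} $|I|/q=\delta/2q^2$. For the root, fix a primitive $v_1=(p_1,q_1)$ with $q_1\ge3$ and $2p_1/q_1\in U$. Its interval lies in $U$ when $n$ is large.

Let $C_1$ be a large absolute constant. Given a node, and powers of $2$ with $H\ge4q$ and $Q\ge C_1H/\delta$, we construct children as follows. First choose $w'=w+2kv$ with $h':=h(w')\in(H,2H]$. There are at least $H/4q$ choices. Then choose a primitive $v'$ such that $q':=h(v')$ and $b:=v'\times v$ satisfy
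$$Q<q'\le1.2\,Q,\qquad0.6\,\delta Q/h'\le b\le0.75\,\delta Q/h'.$$
These conditions give $\delta/2\le h'b/q'\le3\delta/4$. Since
$$w\times v=w'\times v=\frac q{q'}\,(w'\times v')+\frac{h'b}{q'},$$
the interval of the child is contained in $I$.

To count the $v'$, write $v'=av+bu$, where $u\in\Z^2$ and $u\times v=1$. For each $b$, the integer $a$ ranges over an interval of length $Q/5q\ge b$. At least $(\varphi(b)/b)\,Q/10q$ of these values are coprime to $b$, where $\varphi$ is Euler's function. As $\varphi(b)/b$ has positive mean value and $C_1$ is large, there are $\gtrsim\delta Q^2/Hq$ vectors $v'$. So the children for the pair $(H,Q)$ have total mass
$$\gtrsim\frac Hq\cdot\frac{\delta Q^2}{Hq}\cdot\frac\delta{Q^2}=\frac{\delta^2}{q^2},$$
which is at least $c\delta$ times the mass of their parent.

Now choose powers of $2$
$$H_1<Q_2<H_2<\dots<H_{N-1}<Q_N=2^n,$$
with $H_1\ge4q_1$ and each term at least $C_1/\delta$ times the one before. Since $N\log N=o(n)$, for large $n$ there are at least $\binom{\lfloor n/2\rfloor}{2N-3}\ge(n/4N)^{2N-3}$ choices. Different choices give different nodes. The intervals of all the resulting nodes of depth $N$ have total length at least
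$$2^n\cdot\frac{\delta}{2q_1^2}\,(c\delta)^{N-1}\left(\frac n{4N}\right)^{2N-3}\ge\frac{2^n}{q_1^2n^3}\left(\frac{c'n^2}{N^3}\right)^N,$$
where $c'>0$ is absolute. If $c_1^3\le c'/e^2$, this is at least $2^ne^N$ for large $n$. These are open subintervals of $U$, and $|U|\le1$. So some non-empty open set lies in at least $2^ne^N$ of them. A node of depth $N$ is an $N$-chain for every $\alpha$ in its interval.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slit}(i)]
By Lemma \ref{lemma:many-chains} and Baire's theorem, there is a dense $G_\delta$ set of $\alpha$ that have $2^ne^N$ such chains for infinitely many $n$. By Lemma \ref{lemma:chains-bad}, these chains give distinct saddle connections of length at most $R=2^{n+2}$. On each of them, the average of one fixed Lipschitz function exceeds its mean by at least $1/4$.
\end{proof}

\section{Proof of Theorem \ref{thm:slit}(ii) (Upper bound for slit tori)}\label{sec:slit-upper}

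Here constants may depend on $\alpha$. By Proposition \ref{prop:disc}, it is enough to apply the following with $K=C\log\log R$.

\begin{prop}
For $K\ge1$ and $R=e^T$ large, $X_\alpha$ has at most $R\exp(CK^{1/3}T^{2/3})$ saddle connections with $|s|\le R$ and $J(s)\le K$.
\end{prop}

\begin{proof}
Holonomy vectors lie in $(\Z^2-\{0\})\cup\pm(z+\Z^2)$, and each occurs a bounded number of times. We use only that $z\notin\Z^2$. After a symmetry of $\Z^2$, and discarding finitely many $s$, we may therefore assume that $|s|\ge1$ and that $\theta_s$ is within $|s|^{-2}$ of the direction of $(\xi,1)$, with $\xi\in(0,1)$ irrational. For $v=(p,q)$ put
$$y(v)=p-q\xi,\qquad|v|_t=\max(e^{-t}|q|,e^t|y(v)|).$$
Then $|v\times v'|\le2|v|_t|v'|_t$. Let $\ell^*(t)$ be the minimum of $|v|_t$ over $(\Z^2-\{0\})\cup(z+\Z^2)$. We have $\int_0^{\log|s|}\ell^*(t)^2dt\lesssim K$.

Let $v_{-1}=(1,0)$, $v_0=(0,1)$ and $v_{i+1}=c_iv_i+v_{i-1}$ be the convergents of $\xi$. Write $q_i=h(v_i)$, $y_i=y(v_i)$ and $t_i=\log q_i$. Recall that $|y_i|\le1/q_{i+1}$ and $q_{i+2}\ge2q_i$, and that consecutive convergents form a basis of $\Z^2$. Let $e$ be the last index with $q_e\le|s|$. Let $a_i\in(-1/2,1/2]$ be congruent to $z\times v_i$ mod $1$. Define
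$$w_i=\pm(a_iv_{i-1}-a_{i-1}v_i)\in z+\Z^2$$
to be the vector with $w_i\times v_{i-1}=a_{i-1}$ and $w_i\times v_i=a_i$.

Call $i\in[0,e]$ \emph{large} if $\max(|a_{i-1}|,|a_i|)\ge1/10$. Call it \emph{marked} if it is large, or $i\in\{0,e\}$, or $w_{i+1}\ne w_i$. For marked $i$, put $d_i=1$ if $i\in\{0,e\}$ or one of $i,i+1$ is large. Otherwise put $d_i=|a_i|$.

\paragraph{Step 1: $\sum d_i\lesssim K$.}
Both $v_{i-1}$ and $v_i$ have norm at most $1$ at time $t_i$. Taking cross products with them shows that $\ell^*(t_i)\gtrsim1$ when $i$ is large. So there are $O(K)$ large indices.

Now suppose $d_i=|a_i|$. Since $w_{i+1}\ne w_i$, the number $w_i\times v_{i+1}=c_ia_i+a_{i-1}$ differs from $a_{i+1}$ by a non-zero integer. Thus
\begin{equation}\label{eq:switch}
c_id_i\ge4/5,
\end{equation}
and so $q_i|y_i|\le1/c_i\lesssim d_i$. At the time $t=t_i+\frac12\log(1/d_i)$, which lies in $[t_i+1,t_{i+1}]$, we get $|v_i|_t\asymp\sqrt{d_i}$. Every vector in the definition of $\ell^*$ is either a multiple of $v_i$ or has cross product at least $d_i$ in absolute value with $v_i$. Hence $\ell^*(t)\gtrsim\sqrt{d_i}$, and $[t_i,t_{i+1}]$ contributes $\gtrsim d_i$ to the integral of $(\ell^*)^2$.

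\paragraph{Step 2: consecutive marked indices.}
Let $i<j$ be consecutive marked indices. Suppose we know $v_i$, the size of $q_j$ up to a factor of $2$, and upper bounds $D_i\ge d_i$ and $D_j\ge d_j$. We claim that the number of possibilities for $v_j$ is
\begin{equation}\label{eq:step}
\lesssim(D_i+D_j)\,\frac{q_j}{q_i}\left(1+\log\frac{q_j}{q_i}\right).
\end{equation}
If $i+1$ is large, then $j=i+1$, $d_j=1$ and $v_i\times v_j=\pm1$, and the claim is clear.

Otherwise $|a_i|,|a_{i+1}|<1/10$. Let $w=w_{i+1}=\dots=w_j$. We have $|w|\lesssim q_i+|a_i|q_{i+1}\lesssim d_iq_j$, where we use \eqref{eq:switch} if $d_i\ne1$. We also have $|w|\gtrsim q_i$. This is clear for $i=0$. For $i>0$, either $i$ is large or $w\ne w_i$, and in both cases $|w\times v_{i-1}|\ge1/10$. On the other hand,
$$q_{i-1}|y(w)|\le\frac1{10}\left(\frac{q_{i-1}}{q_{i+1}}+\frac{q_{i-1}}{q_{i+2}}\right)\le\frac1{12}.$$
So $|h(w)y_{i-1}|\ge1/60$, which gives $|w|\ge q_i/60$.

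There are thus $O(1+\log(q_j/q_i))$ choices for the size $W$ of $w$ up to a factor of $2$. Since $w\times v_i=a_i$ is known, there are then $O(W/q_i)$ choices for $w$. Given $w$, the primitive vector $v_j$ satisfies $|w\times v_j|\le D_j$ and $|v_j|\lesssim q_j$. These inequalities define a symmetric convex set of area $O(D_jq_j/W)$. It contains $O(1+D_jq_j/W)$ primitive vectors, because non-parallel ones that are adjacent in angular order span disjoint triangles of area at least $1/2$. The product of the last two counts is $O((W+D_jq_j)/q_i)$, and $W\lesssim D_iq_j$. This proves \eqref{eq:step}.

\paragraph{Step 3: summing.}
We have $|\hol(s)\times v_e|\lesssim1$, so $v_e$ leaves $O(R/q_e)$ possibilities for $s$. Suppose there are $N+1$ marked indices. The case $N=0$ contributes $O(R)$, so assume $1\le N\lesssim T$.

The dyadic sizes of the marked $q_i$ form a non-decreasing sequence, and can be chosen in at most $(CT/N)^N$ ways. Let $D_i$ be $d_i$ rounded up to a multiple of $K/N$. By Step 1 we have $\sum D_i\lesssim K$, so the $D_i$ can be chosen in at most $C^N$ ways. Now multiply \eqref{eq:step} over consecutive marked indices. The ratios $q_j/q_i$ telescope to $q_e$. By the inequality of arithmetic and geometric means, the factors $D_i+D_j$ contribute at most $(CK/N)^N$, and the logarithms contribute at most $(CT/N)^N$. The total is at most
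$$CR\left(1+\sum_{N\ge1}\left(\frac{CKT^2}{N^3}\right)^N\right)\le R\exp\left(C'K^{1/3}T^{2/3}\right),$$
where we used $(3N)!\le(3N)^{3N}$.
\end{proof}

\section{Open questions}\label{sec:open}

\begin{question}
Is $\Nb(X,R,\epsilon)\le R\exp((\log R)^{2/3+o(1)})$ for every translation surface $X$ and every fixed $\epsilon>0$?
\end{question}

By Theorem \ref{thm:slit} this would be best possible. On $X_\alpha$, each small gain is set against two free choices of scale, and that is the source of the exponent $2/3$. The argument of Section \ref{sec:count} allows up to $2M+1$ choices for each gain. We do not know whether $\kappa$ can even be taken independent of the genus.

\begin{question}
When $S$ is the set of all saddle connections of length at most $R$, what is the best exponent $a$ in Theorem \ref{thm:subset}?
\end{question}

Our proof makes no use of cancellation between different saddle connections. It also gives no information about their angles, so Dozier's question of whether the angles equidistribute on every surface (\cite{dozier}, Question 6.1) is not settled here.

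\end{document}
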